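\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{typearea}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defini}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\prim}{{\rm prim}}
\newcommand{\tr}{{\rm tr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}

\title[A Torelli theorem in every degree]{Exterior powers and a Torelli theorem in every degree for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees in which the cohomology of an abelian variety remembers its isogeny class. Let $A$ be a complex abelian variety of dimension $g$ and let $0<k<2g$. The rational Hodge structure $H^k(A,\QQ)$, with no polarization or product retained, determines $A$ up to isogeny, unless $g$ is a power of $4$ and $k$ is $2$ or $2g-2$. In those cases there are counterexamples among simple CM abelian varieties. We also find the exact exceptions for the primitive and transcendental parts of $H^k$, and we prove the analogous theorem for a single coefficient of the Frobenius polynomials over a number field. This answers a question of Rajan on exterior powers for the representations attached to abelian varieties.
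\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abelian varieties are defined over $\CC$ unless another field is named. Hodge structures are rational, and $H^k(A)$ stands for $H^k(A,\QQ)$. A \emph{power of $4$} means one of $4,16,64,\ldots$

\subsection{Background}

Let $A$ be an abelian variety of dimension $g$. By Riemann's theorem, the Hodge structure $H^1(A)$ determines $A$ up to isogeny. The other cohomology groups are the exterior powers $H^k(A)=\bigwedge^kH^1(A)$. The Torelli problem in degree $k$ asks whether $H^k(A)$ alone still determines the isogeny class.

The problem is not formal. An isomorphism of Hodge structures $H^k(A)\simeq H^k(B)$ need not preserve decomposable tensors, so it need not come from a map on $H^1$. One has to recover a representation of the Mumford--Tate group from its $k$-th exterior power. This representation may be reducible, and the group may be a torus.

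Earlier work gives the following.
\begin{enumerate}
\item (Faltings \cite{Fa}) Over a number field, the Galois representation on $H^1$ determines the isogeny class. Hence so do the traces of Frobenius.
\item (Shioda \cite{Sh}) For $g=2$, the integral Hodge structure $H^2(A,\ZZ)$ with its intersection form determines $A$ up to duality. Li and Zou \cite{LZ} treat rational and $\ell$-adic isometries between abelian surfaces.
\item (Rajan \cite[\S\S2.1--2.2]{Ra}) A representation of a connected reductive group in characteristic zero is determined by any one of its tensor powers, and by any one of its symmetric powers.
\end{enumerate}
Rajan observes that the last statement fails for exterior powers. With geometric applications in view, he asks how two representations with isomorphic $k$-th exterior powers are related \cite[\S2.4]{Ra}. We know of no earlier answer covering all abelian varieties of a dimension $g\ge3$ in a degree $2\le k\le 2g-2$.

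\subsection{Main results and digest}

Our first theorem solves the Torelli problem for every pair $(g,k)$.

\begin{teo}\label{mainthm}
Let $A$ and $B$ be abelian varieties of dimension $g$, and let $0<k<2g$. If the Hodge structures $H^k(A)$ and $H^k(B)$ are isomorphic, then $A$ and $B$ are isogenous, unless
\begin{equation}\label{EqException}
g\text{ is a power of }4\quad\text{and}\quad k\in\{2,2g-2\}.
\end{equation}
For each $(g,k)$ as in \eqref{EqException}, there are two non-isogenous simple CM abelian varieties of dimension $g$ with isomorphic $H^k$. There are never three isogeny classes with isomorphic $H^k$.
\end{teo}

Let us comment on the statement.
\begin{enumerate}
\item[(i)] No genericity or simplicity is assumed, and the isomorphism need not respect a polarization.
\item[(ii)] In the exceptional case, the weights of the Mumford--Tate group on $H^1(A)$ and $H^1(B)$ are the even and the odd vertices of a parallelepiped, as for two half-spin representations. See Proposition~\ref{PropPairs}.
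\item[(iii)] In dimension $4$, the group $H^2$ does not even detect simplicity. An example is given in \S\ref{SectionExample}.
\end{enumerate}

\subsubsection{Primitive and transcendental parts}

Usually much less than $H^k(A)$ is needed. Let $1\le k\le g$. A polarization gives a decomposition
\[
H^k(A)\simeq H^k_{\prim}(A)\oplus H^{k-2}(A)(-1),
\]
so the isomorphism class of the \emph{primitive part} $H^k_{\prim}(A)$ does not depend on the polarization. The \emph{transcendental part} $H^k_{\tr}(A)$ is the smallest Hodge substructure whose complexification contains $H^{k,0}(A)$.

\begin{teo}\label{ThmParts}
Let $1\le k\le g$.
\begin{enumerate}
\item[(a)] There exist non-isogenous abelian varieties of dimension $g$ with isomorphic $H^k_{\prim}$ if and only if $g$ is a power of $4$ and $k=2$.
\item[(b)] There exist non-isogenous abelian varieties of dimension $g$ with isomorphic $H^k_{\tr}$ if and only if one of the following holds:
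\begin{enumerate}
\item[(b1)] $k=g\ge4$;
\item[(b2)] $g=2k$ and $k$ is even;
\item[(b3)] $g$ is a power of $4$ and $k\in\{2,g-2\}$.
\end{enumerate}
\end{enumerate}
\end{teo}

In particular, the Hodge structure $H^g_{\prim}(A)$ of Calabi--Yau type always determines the isogeny class. So does $H^k_{\tr}(A)$ for every odd $k<g$.

\subsubsection{Number fields}

Let $A$ be defined over a number field $K$. At a place $v$ of good reduction, write the characteristic polynomial of Frobenius as $\sum_k(-1)^ka_k(A,v)X^{2g-k}$. Faltings' theorem concerns $a_1$. The other coefficients behave as follows.

\begin{teo}\label{ThmArith}
Let $A$ and $B$ be abelian varieties of dimension $g$ over a number field $K$. Each of the following conditions implies that $A$ and $B$ are isogenous over $\overline K$.
\begin{enumerate}
\item[(a)] For some $0<k<2g$ for which \eqref{EqException} fails, we have $a_k(A,v)=a_k(B,v)$ on a set of places of density one.
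\item[(b)] The dimension $g\ge2$ is not a power of $4$, and for some prime $\ell$ the rational Tate modules $V_\ell\Br(A_{\overline K})$ and $V_\ell\Br(B_{\overline K})$ of the Brauer groups are isomorphic Galois representations.
\end{enumerate}
The exceptions for powers of $4$ are necessary in both statements.
\end{teo}

\subsection{Relation with the problems of Rajan and Moser}

For a torus, Rajan's question contains a problem that goes back to Moser in 1957: is a multiset of $n$ numbers determined by the multiset of the sums of $k$ of its members? Selfridge and Straus \cite{SS} showed that for $k=2$ recovery fails exactly when $n$ is a power of $2$. It also fails when $n=2k\ge4$, and in the sporadic cases $(n,k)=(27,3)$, $(486,3)$ and $(12,4)$. Gordon, Fraenkel and Straus \cite{GFS} proved that each $k\ge3$ has finitely many exceptional $n$. The general problem leads to Diophantine questions about the integer roots of the Moser polynomials; see the survey \cite{Fo}.

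We do not solve Moser's problem for arbitrary multisets, nor Rajan's for arbitrary representations. We find all the exceptional pairs $(n,k)$ for a class of representations which includes those coming from abelian varieties.

\begin{teo}\label{ThmRep}
Let $V$ and $W$ be $n$-dimensional representations of a connected reductive group $G$ over $\CC$. Assume that $G$ is generated by the images of cocharacters whose weights on $V\oplus W$ lie in $\{0,1\}$. If $\bigwedge^kV\simeq\bigwedge^kW$ with $0<k<n$, then $V\simeq W$, unless
\begin{equation}\label{EqMoserException}
n=2k\ge4,\qquad\text{or}\qquad n\ge4\text{ is a power of $2$ and }k\in\{2,n-2\}.
\end{equation}
All these exceptions occur.
\end{teo}

The hypothesis cannot be weakened to $V$ and $W$ being minuscule. Indeed, the two $27$-dimensional representations of $E_6$ have the same third exterior power.

As in \cite{SS} and \cite{GFS}, we examine the first power sum at which two multisets differ. In general this gives one Diophantine equation. In our situation the weights are vertices of a cube, and this gives two more pieces of information. After a projection, the two multisets differ by a multiple of the parity function, so their size is exponential in the dimension of the projected cube. Moreover, grading by one coordinate replaces the single equation by a polynomial identity. The two leading coefficients of this identity suffice to list the exceptions.

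\subsection{Organization of the paper}

In \S\ref{SectionWeights} we attach to abelian varieties multisets of vertices of a cube. The combinatorial work is done in \S\S\ref{SectionCube}--\ref{SectionRecovery}, where the positive statements of Theorems~\ref{mainthm} and~\ref{ThmParts} are proved, together with Theorem~\ref{ThmRep}. In \S\ref{SectionCM} we realize all the exceptions by CM abelian varieties, using the abelian variety attached to the set of all CM types of a CM field, in the form given by Gao and Ullmo \cite[\S6]{GU}. An explicit pair of fourfolds is computed in \S\ref{SectionExample}. Theorem~\ref{ThmArith} is proved in \S\ref{SectionArith}.

\section{General discussion on abelian varieties and their weights}\label{SectionWeights}

\subsection{Multisets}

Let $\fa$ be a multiset of $n$ vectors in $\{0,1\}^N$. Its \emph{$k$-sums} are the $\binom nk$ sums of $k$ of its members, chosen without replacement and counted with multiplicity. They are recorded by the coefficient of $t^k$ in
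\[
E_\fa=\prod_{v\in\fa}(1+tx^v),\qquad x^v=x_1^{v_1}\cdots x_N^{v_N}.
\]
Write $\one=(1,\ldots,1)$ and $|v|=\sum_lv_l$. We call $\fa$ \emph{symmetric} if it is invariant under $v\mapsto\one-v$. For two multisets $\fa$ and $\fb$ of the same size, we consider three conditions.
\begin{itemize}
\item[$(H_k)$] The multisets $\fa$ and $\fb$ have the same $k$-sums.
\item[$(P_k)$] The coefficient of $t^k$ in $(1-t^2x^{\one})(E_\fa-E_\fb)$ is zero.
\item[$(T_k)$] For every $l$, the multisets $\{v\in\fa:v_l=1\}$ and $\{v\in\fb:v_l=1\}$ have the same $k$-sums.
\end{itemize}

\subsection{Cocharacters of weights $0$ and $1$}\label{SubsectionCochar}

Let $G$ be a connected reductive group over an algebraically closed field of characteristic zero, with a faithful representation $U$. Let $M$ be a conjugation-stable set of cocharacters whose images generate $G$ and whose weights on $U$ lie in $\{0,1\}$.

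Fix a maximal torus $T$. Since the weights of $U$ span $X^*(T)_\QQ$, only finitely many elements $\mu_1,\ldots,\mu_N$ of $M$ factor through $T$.

\begin{lem}\label{LemInjective}
The map $X^*(T)\to\ZZ^N$, $\lambda\mapsto(\langle\lambda,\mu_l\rangle)_l$, is injective.
\end{lem}

\begin{proof}
Let $Y\subseteq X_*(T)_\QQ$ be the span of the $\mu_l$. It is stable under the Weyl group. The space $X_*(T)_\QQ$ is the direct sum of its central part and of the coroot spaces of the simple factors. These coroot spaces are pairwise non-isomorphic non-trivial irreducible representations of the Weyl group. So $Y$ is the sum of a central subspace and of some of the coroot spaces.

If $Y\ne X_*(T)_\QQ$, then $Y$ is killed by a non-trivial character of $G$ or by the projection to a simple adjoint factor. Every element of $M$ is conjugate to some $\mu_l$. So all of them factor through a proper normal subgroup of $G$, a contradiction.
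\end{proof}

We may therefore regard the weights of a subrepresentation $V\subseteq U$ as a multiset in $\{0,1\}^N$. This multiset determines $V$ up to isomorphism, and its $k$-sums are the weights of $\bigwedge^kV$.

\subsection{The multisets associated with abelian varieties}\label{SubsectionMT}

Let $A$ and $B$ be abelian varieties of dimension $g$, and put $U=H^1(A\times B,\CC)$. Let $\mu$ be the cocharacter of weight $1$ on $H^{1,0}$ and of weight $0$ on $H^{0,1}$. Let $G$ be the complexified Mumford--Tate group of $A\times B$. It is connected and reductive, and it is generated by the images of the $\Aut(\CC)$-conjugates of $\mu$. In tensor constructions on $H^1(A\times B)$, Hodge substructures are stable under $G$ and morphisms of Hodge structures commute with $G$; see \cite[\S3]{De}.

Take for $M$ the set of conjugates of $\mu$ under $\Aut(\CC)$ and $G(\CC)$. Let $\fa$ and $\fb$ be the multisets of weights of $H^1(A,\CC)$ and $H^1(B,\CC)$. The same construction applies to any finite number of abelian varieties.

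\begin{lem}\label{LemDictionary}
The multisets $\fa$ and $\fb$ are symmetric of size $2g$. They are equal if and only if $A$ and $B$ are isogenous. If $A$ and $B$ have isomorphic $H^k$, $H^k_{\prim}$ or $H^k_{\tr}$, then $(H_k)$, $(P_k)$ or $(T_k)$ holds respectively.
\end{lem}

\begin{proof}
The character of $G$ on $\QQ(-1)$ is sent to $\one$. So the polarizations give the symmetry. If $\fa=\fb$, then $H^1(A)$ and $H^1(B)$ are isomorphic representations of the Mumford--Tate group over $\CC$, hence over $\QQ$. Thus $A$ and $B$ are isogenous. The converse is clear.

The assertions on $(H_k)$ and $(P_k)$ follow by comparing characters of $T$. Finally, $H^k_{\tr}(A)_\CC$ is stable under $G$ and $\Aut(\CC)$, and it contains the weight $k$ space of $\mu$. Hence it contains the weight $k$ space of every $\mu_l$. Its weights with $l$-th coordinate $k$ are therefore exactly the $k$-sums of $\{v\in\fa:v_l=1\}$. This gives $(T_k)$.
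\end{proof}

\section{Multisets on the cube}\label{SectionCube}

\subsection{Classical identities}

The next lemma collects standard facts on Moser's problem; see \cite[\S\S2--3]{Fo}. It holds for multisets in any lattice.

\begin{lem}\label{LemClassical}
\begin{enumerate}
\item[(i)] If two multisets of size $n$ have the same $k$-sums, with $1\le k\le n$, then they have the same total sum and the same $(n-k)$-sums.
\item[(ii)] If $\fa$ has size $2k$ and total sum $kw$, then $\fa$ and $\{w-v:v\in\fa\}$ have the same $k$-sums.
\item[(iii)] The even vertices and the odd vertices of a parallelepiped have the same $2$-sums.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the sum of all the $k$-sums is $\binom{n-1}{k-1}$ times the total sum. The $(n-k)$-sums are then obtained by taking complements. For (ii), a choice $S$ of $k$ members of $\fa$ satisfies $\sum_{v\in S}v=\sum_{v\notin S}(w-v)$.

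For (iii), it suffices to treat $\{0,1\}^j$. Given two distinct even vertices, exchange their entries at the first place where they differ. This gives two odd vertices with the same sum, and the operation is its own inverse.
\end{proof}

\subsection{Reduced pairs}

Write $m_\fa(v)$ for the multiplicity of $v$ in $\fa$.

\begin{defini}
A \emph{reduced pair of dimension $j\ge1$} is a pair of multisets $\fa,\fb$ in $\{0,1\}^j$ such that
\[
m_\fa(v)-m_\fb(v)=c\,(-1)^{|v|}\qquad\text{for all }v,
\]
where $c$ is a non-zero integer.
\end{defini}

\begin{lem}\label{LemReduction}
Let $\fa\ne\fb$ be multisets of the same size in $\{0,1\}^N$. Their projections to a suitable set of coordinates form a reduced pair. Symmetry and each of the conditions $(H_k)$, $(P_k)$, $(T_k)$ pass to the projections.
\end{lem}

\begin{proof}
Choose a minimal set of coordinates on which the projections differ. It is non-empty, because the sizes agree. After projecting, the function $m_\fa-m_\fb$ is non-zero. By minimality, its sum over the two ends of any edge of the cube is zero. So it is a multiple of $(-1)^{|v|}$. The last assertion follows by setting the discarded variables $x_l$ equal to $1$.
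\end{proof}

A reduced pair of dimension $j$ has the following properties, all immediate from the definition.
\begin{enumerate}
\item[(R1)] The two multisets have the same size, which is at least $2^{j-1}$.
\item[(R2)] If $j\ge2$, their restrictions to any facet form a reduced pair of dimension $j-1$.
\item[(R3)] If they have the same total sum, then $j\ge2$.
\item[(R4)] If they are symmetric, then $j$ is even.
\end{enumerate}

\subsection{The first non-zero term}

Fix $d\ge1$. Let $S(d,i)$ be the number of partitions of a set of $d$ elements into $i$ non-empty blocks, and let $(X)_i=X(X-1)\cdots(X-i+1)$. For $m\ge d$, put
\begin{equation}\label{EqR}
s_i=(i-1)!\,S(d,i),\qquad R_m(X)=\sum_{i=1}^d(-1)^{i-1}s_i\frac{(X)_i}{(m)_i}.
\end{equation}
Note that $s_i>0$ for $1\le i\le d$.

Let $(\fa,\fb)$ be a reduced pair of dimension $d+1$. Let $n_0$ and $n_1$ be the numbers of members of $\fa$ with last coordinate $0$ and $1$. By (R1) and (R2), these numbers are the same for $\fb$, and
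\begin{equation}\label{EqSize}
n_0,\,n_1\ge2^{d-1}\ge d.
\end{equation}

\begin{lem}\label{LemLeading}
Substitute $x_1=\cdots=x_d=\exp(z)$ and $x_{d+1}=y$. Then
\[
E_\fa-E_\fb=c(-z)^d\sum_{a,b\ge0}D(a,b)\,t^{a+b}y^b+O(z^{d+1}),
\]
where
\[
D(a,b)=\binom{n_0}a\binom{n_1}b\bigl(R_{n_0}(a)-R_{n_1}(b)\bigr).
\]
\end{lem}

\begin{proof}
We work in $\QQ[y][[t,z]]$. Let $L(t)=\sum_{r\ge1}(-1)^{r-1}r^{d-1}t^r$. Since the pair is reduced,
\begin{align*}
\log\frac{E_\fa}{E_\fb}
&=c\sum_{r\ge1}\frac{(-1)^{r-1}t^r}{r}\bigl(1-\exp(rz)\bigr)^d(1-y^r)\\
&=c(-z)^d\bigl(L(t)-L(ty)\bigr)+O(z^{d+1}).
\end{align*}
At $z=0$ we have $E_\fb=(1+t)^{n_0}(1+ty)^{n_1}$. As $2d\ge d+1$, exponentiating gives
\begin{equation}\label{EqLeading}
E_\fa-E_\fb=c(-z)^d(1+t)^{n_0}(1+ty)^{n_1}\bigl(L(t)-L(ty)\bigr)+O(z^{d+1}).
\end{equation}
Now $L(t)=(t\partial_t)^d\log(1+t)$ and $(t\partial_t)^d=\sum_iS(d,i)\,t^i\partial_t^i$. Therefore
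\[
L(t)=\sum_{i=1}^d(-1)^{i-1}s_i\Bigl(\frac t{1+t}\Bigr)^i.
\]
For $m\ge i$, the coefficient of $t^a$ in $t^i(1+t)^{m-i}$ is $\binom ma(a)_i/(m)_i$. So for $m\ge d$, the coefficient of $t^a$ in $(1+t)^mL(t)$ is $\binom maR_m(a)$. Insert this in \eqref{EqLeading}.
\end{proof}

The coefficient $\binom maR_m(a)=\sum_r(-1)^{r-1}r^{d-1}\binom m{a-r}$ is the Moser polynomial of \cite{GFS,Fo}, which is usually studied as a function of $m$. We shall use the dependence on $a$.

\subsection{An inequality for Stirling numbers}

\begin{lem}\label{LemStirling}
If $4\le k<d$, then
\[
k-1+k(k-1)\frac{S(d,k)}{S(d,k-1)}<2^{d-1}.
\]
\end{lem}

\begin{proof}
The number $\binom k2S(d,k)$ counts partitions into $k$ blocks together with two blocks to be merged. It also counts partitions into $k-1$ blocks together with a splitting of one block in two. If the $k-1$ blocks have sizes $b_i$, the number of splittings is
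\[
\sum_i(2^{b_i-1}-1)\le2^{\sum_i(b_i-1)}-1=2^{d-k+1}-1.
\]
So the left side of the required inequality is at most $k-3+2^{d-k+2}$. Finally, $k-3<2^{d-2}$ and $2^{d-k+2}\le2^{d-2}$.
\end{proof}

\section{Recovering a multiset from its sums}\label{SectionRecovery}

This section proves the following three statements.

\begin{teo}\label{ThmCube}
Let $\fa\ne\fb$ be multisets of size $n$ in $\{0,1\}^N$ with the same $k$-sums, where $0<k<n$. Then \eqref{EqMoserException} holds.
\end{teo}

\begin{teo}\label{ThmSymmetric}
Let $\fa\ne\fb$ be symmetric multisets of size $2g$ in $\{0,1\}^N$.
\begin{enumerate}
\item[(i)] If $(H_k)$ holds with $0<k<2g$, then \eqref{EqException} holds.
\item[(ii)] If $(T_k)$ holds with $1\le k\le g$, then one of {\rm(b1)}, {\rm(b2)}, {\rm(b3)} holds.
\item[(iii)] If $(P_k)$ holds with $1\le k\le g$, then $g$ is a power of $4$ and $k=2$.
\end{enumerate}
\end{teo}

\begin{prop}\label{PropPairs}
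Let $\fa\ne\fb$ be multisets of size $n>2$ in $\{0,1\}^N$ with the same $2$-sums. Then they are the two parity classes of vertices of a parallelepiped, each vertex having multiplicity one. Moreover, $\fb$ is determined by $\fa$.
\end{prop}

\subsection{Deduction of the main theorems}

Lemma~\ref{LemDictionary} and Theorem~\ref{ThmSymmetric} show that Theorems~\ref{mainthm} and~\ref{ThmParts} have no exceptions beyond those listed. The listed ones are constructed in \S\ref{SectionCM}.

Suppose that three pairwise non-isogenous abelian varieties have isomorphic $H^k$. Then \eqref{EqException} holds. Apply \S\ref{SubsectionMT} to the three varieties together. By Lemma~\ref{LemClassical}(i), we get three distinct multisets of size $2g\ge8$ with the same $2$-sums. This contradicts Proposition~\ref{PropPairs}.

For Theorem~\ref{ThmRep}, replace $G$ by its image in $\mathrm{GL}(V\oplus W)$, and apply Lemma~\ref{LemInjective} and Theorem~\ref{ThmCube}. The exceptions are realized by representations of split tori. For $n=2^{j-1}$, take as weights the even and the odd vertices of $\{0,1\}^j$, and use Lemma~\ref{LemClassical}(i) and (iii). For $n=2k\ge4$, take the even and the odd vertices of $\{0,1\}^3$, add $k-2$ copies of $0$ and of $\one$ to each, and use Lemma~\ref{LemClassical}(ii) with $w=\one$.

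\subsection{Reduced pairs with the same $k$-sums}

The main step is the next proposition.

\begin{prop}\label{PropKey}
Let $(\fa,\fb)$ be a reduced pair of dimension $d+1$ and size $n$. Assume that $\fa$ and $\fb$ have the same $k$-sums, where $1\le k\le n/2$. Then $d\ge2$, every coordinate takes the value $1$ on exactly half of the members of $\fa$, and one of the following holds:
\begin{enumerate}
\item[(i)] $n=2k$ and $d$ is even;
\item[(ii)] $k=2$ and $n=2^d$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{LemClassical}(i) and (R3) give $d\ge1$. By Lemma~\ref{LemLeading},
\begin{equation}\label{EqPoints}
R_{n_0}(a)=R_{n_1}(k-a)\qquad\text{for integers $a$ with }0\le a\le n_0,\quad 0\le k-a\le n_1.
\end{equation}
Put $e=\min(k,d)$, and let $\widetilde R_m$ be the sum \eqref{EqR} truncated at $i=e$. It has degree $e$, and it agrees with $R_m$ at $0,1,\ldots,k$. The number of integers $a$ in \eqref{EqPoints} is $1+\min(k,n_0,n_1,n-k)$. This is at least $e+1$, by \eqref{EqSize} and because $k\le n/2$. Hence
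\begin{equation}\label{EqIdentity}
\widetilde R_{n_0}(X)=\widetilde R_{n_1}(k-X)
\end{equation}
as polynomials.

Comparing leading coefficients gives $(n_1)_e=(-1)^e(n_0)_e$. The function $m\mapsto(m)_e$ is positive and strictly increasing for $m\ge e$. So $e$ is even and $n_0=n_1$. In particular $d\ge2$. Any coordinate can be placed last, so the assertion on the coordinates follows.

Write $m=n_0=n_1$. By \eqref{EqIdentity}, the roots of $\widetilde R_m$ are symmetric about $k/2$, so their sum is $ek/2$. By \eqref{EqR}, their sum is also $\binom e2+(m-e+1)s_{e-1}/s_e$. Equating the two values gives
\begin{equation}\label{EqSecond}
(m-e+1)\,S(d,e-1)=(k-e+1)\binom e2S(d,e).
\end{equation}

If $e=d$, then $S(d,d)=1$ and $S(d,d-1)=\binom d2$. So $m=k$, and we are in case (i).

Otherwise $e=k<d$ is even, and \eqref{EqSecond} reads
\[
m=k-1+\binom k2\frac{S(d,k)}{S(d,k-1)}.
\]
For $k\ge4$, Lemma~\ref{LemStirling} gives $m<2^{d-1}$, contrary to \eqref{EqSize}. So $k=2$ and $m=1+S(d,2)=2^{d-1}$. This is case (ii).
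\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCube}]
By Lemma~\ref{LemClassical}(i) we may assume $k\le n/2$. As $\fa\ne\fb$, we have $k\ge2$. Now apply Lemma~\ref{LemReduction} and Proposition~\ref{PropKey}.
\end{proof}

\subsection{Symmetric multisets}

To prove Theorem~\ref{ThmSymmetric}, we may assume by Lemma~\ref{LemReduction} that $(\fa,\fb)$ is reduced of some dimension $j$. By (R4), $j$ is even.

\begin{proof}[Proof of Theorem~\ref{ThmSymmetric}(i)]
We may replace $k$ by $\min(k,2g-k)$. Apply Proposition~\ref{PropKey} with $d=j-1$. As $d$ is odd, we are in its case (ii), with $d\ge3$. Hence $k=2$, and $g=2^{d-1}$ is a power of $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSymmetric}(ii)]
On each facet $\{v_l=1\}$ we have a reduced pair of dimension $j-1$ and size $g$ with the same $k$-sums. By Lemma~\ref{LemClassical}(i) and (R3), $j-1\ge2$. So $j\ge4$, and $g\ge4$ by (R1). If $k=g$, this gives (b1).

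Assume $k<g$, and put $k'=\min(k,g-k)$. Apply Proposition~\ref{PropKey} to the facets, with $d=j-2$. Either $k'=2$ and $g=2^{j-2}$, which is (b3), or $g=2k$. It remains to show that $4$ divides $g$.

Put $\varepsilon_l=2v_l-1$. By symmetry, the functions $\varepsilon_l$ and $\varepsilon_1\varepsilon_2\varepsilon_3$ have sum zero over $\fa$. For $i\ne l$, Proposition~\ref{PropKey} says that $\varepsilon_i$ has sum zero over $\{v\in\fa:v_l=1\}$. By symmetry again, $\varepsilon_i\varepsilon_l$ has sum zero over $\fa$. So the number of members of $\fa$ with $v_1=v_2=v_3=1$ is
\[
\frac18\sum_{v\in\fa}(1+\varepsilon_1)(1+\varepsilon_2)(1+\varepsilon_3)=\frac g4,
\]
and $g/4$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSymmetric}(iii)]
Put $d=j-1$, which is odd. By symmetry $n_0=n_1=g$, so $g\ge2^{d-1}$. Condition $(P_k)$ and Lemma~\ref{LemLeading} give
\begin{equation}\label{EqPrimitive}
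D(a,b)=D(a-1,b-1)\qquad\text{for }a,b\ge0,\quad a+b=k,
\end{equation}
where $D$ is zero if one of its arguments is negative.

Let $e=\min(k,d)$, and let $R$ be the sum defining $R_g$ truncated at $i=e$. We have $\binom g{a-1}=\binom ga\frac a{g+1-a}$ for $0\le a\le g$. So \eqref{EqPrimitive} says that the polynomial
\begin{equation}\label{EqP}
\begin{split}
P(X)={}&(g+1-X)(g+1-k+X)\bigl(R(X)-R(k-X)\bigr)\\
&-X(k-X)\bigl(R(X-1)-R(k-1-X)\bigr)
\end{split}
\end{equation}
vanishes at $0,1,\ldots,k$. We compute $P(g+1)$ in two ways.

First, put $Q(X)=R(X)-R(X-1)$. It has degree $e-1$ and leading coefficient $(-1)^{e-1}es_e/(g)_e$. We can rewrite \eqref{EqP} as
\[
P(X)=(g+1)(g+1-k)\bigl(R(X)-R(k-X)\bigr)+X(k-X)\bigl(Q(X)-Q(k-X)\bigr).
\]
If $e$ is odd, the leading terms of $Q(X)$ and $Q(k-X)$ cancel. Then $\deg P\le e\le k$, so $P=0$. If $e$ is even, then $e=k<d$, because $d$ is odd. In this case $P$ has leading term $2ks_kX^{k+1}/(g)_k$, so
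\begin{equation}\label{EqPFirst}
P(X)=\frac{2ks_k}{(g)_k}(X)_{k+1},\qquad P(g+1)=2ks_k(g+1).
\end{equation}

Second, substituting $X=g+1$ directly in \eqref{EqP} gives
\begin{equation}\label{EqPSecond}
P(g+1)=(g+1)(g+1-k)\bigl(R(g)-R(k-g-2)\bigr).
\end{equation}
Put $u_i=i!\,S(d-1,i)\ge0$, with $u_0=1$ if $d=1$ and $u_0=0$ otherwise. The recurrence for Stirling numbers gives $s_i=u_i+u_{i-1}$. Therefore
\[
R(g)=u_0+(-1)^{e-1}u_e,\qquad -R(k-g-2)=\sum_{i=1}^es_i\rho_i,\qquad \rho_i=\frac{(g-k+i+1)_i}{(g)_i}>0.
\]
If $e$ were odd, \eqref{EqPSecond} would give $P(g+1)>0$, whereas $P=0$. So $e=k<d$ is even, and $u_0=0$.

Now compare \eqref{EqPFirst} with \eqref{EqPSecond}. Using $\rho_k=(g+1)/(g+1-k)$ and $s_k-u_k=u_{k-1}$, we find
\begin{equation}\label{EqPrimFinal}
(g+1-k)\Bigl(u_{k-1}+\sum_{i=1}^{k-1}s_i\rho_i\Bigr)=ks_k.
\end{equation}
As $\rho_{k-1}=1$, this implies
\[
g\le k-1+\frac{ks_k}{s_{k-1}}=k-1+k(k-1)\frac{S(d,k)}{S(d,k-1)}.
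\]
For $k\ge4$, Lemma~\ref{LemStirling} contradicts $g\ge2^{d-1}$. So $k=2$, and \eqref{EqPrimFinal} becomes $2(g-1)=2S(d,2)$. Thus $g=2^{d-1}$ with $d\ge3$ odd.
\end{proof}

\subsection{Multisets with the same $2$-sums}

\begin{proof}[Proof of Proposition~\ref{PropPairs}]
For $f\in\QQ[x_1,\ldots,x_N]$, write $\psi f=f(x_1^2,\ldots,x_N^2)$. Put $f_\fa=\sum_{v\in\fa}x^v$, and let $h=f_\fa-f_\fb\ne0$. The $2$-sums of $\fa$ are recorded by $(f_\fa^2-\psi f_\fa)/2$. So the hypothesis reads
\begin{equation}\label{EqPsi}
\psi h=h\,(f_\fa+f_\fb).
\end{equation}
Since $h$ has degree at most one in each variable, its irreducible factors involve pairwise disjoint sets of variables. Each irreducible factor $p$ of $h$ divides $\psi h$, and hence divides $\psi p$.

Write $p=\alpha x+\beta$, where $x$ is a variable occurring in $p$ and $\alpha,\beta$ do not involve $x$. If $\beta=0$, then $p$ is a scalar multiple of $x$. Assume $\beta\ne0$. As $\psi p$ is even in $x$, it is also divisible by $\beta-\alpha x$, which is irreducible and not proportional to $p$. Comparing degrees, we get $\psi p=\lambda(\beta^2-\alpha^2x^2)$ with $\lambda\in\QQ^\times$. Thus
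\[
\psi\beta=\lambda\beta^2,\qquad\psi\alpha=-\lambda\alpha^2.
\]
Suppose that $\beta$ has at least two terms, and let $m_1>m_2$ be its two largest monomials in lexicographic order. Then $m_1m_2$ occurs in $\beta^2$ but not in $\psi\beta$, which is impossible. So $\beta$ has one term, and so does $\alpha$. Their coefficients are $1/\lambda$ and $-1/\lambda$.

It follows from this and from \eqref{EqPsi} that
\[
h=c\,x^w\prod_{i=1}^j(x^{p_i}-x^{q_i}),\qquad f_\fa+f_\fb=x^w\prod_{i=1}^j(x^{p_i}+x^{q_i}).
\]
Here the vectors $w,p_i,q_i\in\{0,1\}^N$ have pairwise disjoint supports, and $p_i\ne q_i$. All non-zero coefficients of $f_\fa+f_\fb$ equal $1$, so $c=\pm1$. This proves the first assertion.

As $n=2^{j-1}>2$, we have $j\ge3$. So $\fa$ has the same affine span as the whole parallelepiped. Since the supports are disjoint, the points of $\{0,1\}^N$ in this span are exactly the $2^j$ vertices. Hence $\fb$ consists of the points of $\{0,1\}^N$ which lie in the affine span of $\fa$ but not in $\fa$.
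\end{proof}

\section{Exceptional pairs of CM abelian varieties}\label{SectionCM}

\subsection{Abelian varieties attached to sets of CM types}

Let $E$ be a CM field of degree $2j$, and fix an embedding $\phi_0\colon E\to\CC$. A CM type $\Phi$ of $E$ defines the character $\sum_{\phi\in\Phi}\phi$ of the torus $T_E=\mathrm{Res}_{E/\QQ}\mathbb G_m$. The $2^j$ CM types are the vertices of a parallelepiped in $X^*(T_E)$.

A Galois-stable multiset $\cS$ of CM types is the multiset of weights of a rational representation $H_\cS$ of $T_E$, unique up to isomorphism. Give the weight space of $\Phi$ the Hodge type $(1,0)$ if $\phi_0\in\Phi$, and $(0,1)$ otherwise. If $\cS$ is the orbit of one type $\Phi$, then $H_\cS$ has dimension one over the reflex field of $\Phi$, which is a CM field. So it is the $H^1$ of a CM abelian variety. Taking products, we obtain for every $\cS$ a CM abelian variety $A_\cS$ with $H^1(A_\cS)=H_\cS$.

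When $\cS$ is the set of all CM types, $A_\cS$ is the generalized anti-Weyl abelian variety of \cite[\S6]{GU}. The underlying CM algebra is the total reflex algebra of \cite{AGHM}. The parallelogram relations behind Lemma~\ref{LemClassical}(iii) are those which index the $(2,2)$-Hodge cycles in \cite[\S7]{GU}.

Write $\cS_0=\{\Phi\in\cS:\phi_0\in\Phi\}$.

\begin{lem}\label{LemCM}
Let $\cS$ and $\cS'$ be Galois-stable multisets of CM types of $E$.
\begin{enumerate}
\item[(i)] The varieties $A_\cS$ and $A_{\cS'}$ are isogenous if and only if $\cS=\cS'$. If $\cS$ is one orbit with multiplicity one, then $A_\cS$ is simple.
\item[(ii)] If $\cS$ and $\cS'$ have the same $k$-sums, then $H^k(A_\cS)\simeq H^k(A_{\cS'})$.
\item[(iii)] If $\cS_0$ and $\cS'_0$ have the same $k$-sums, then $H^k_{\tr}(A_\cS)\simeq H^k_{\tr}(A_{\cS'})$.
\end{enumerate}
\end{lem}

\begin{proof}
The Hodge decompositions are given by the cocharacter of $T_E$ dual to $\phi_0$, whose conjugates generate $T_E$. So the morphisms of Hodge structures $H_\cS\to H_{\cS'}$ are the $T_E$-equivariant maps. This gives (i). Part (ii) holds because a rational representation of a torus is determined by its weights.

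For (iii), the space $H^{k,0}(A_\cS)$ is a sum of full weight spaces of $H^k(A_\cS,\CC)$, and its weights are the $k$-sums of $\cS_0$. The space $H^k_{\tr}(A_\cS)_\CC$ is the sum of the $\Aut(\CC)$-conjugates of these weight spaces. Conjugate weights have equal multiplicities. So the $k$-sums of $\cS_0$ determine the weights of $H^k_{\tr}(A_\cS)$, with their multiplicities.
\end{proof}

\subsection{Even and odd CM types}

Divide the CM types of $E$ into two parity classes $\cS^+$ and $\cS^-$. Two types are in the same class if they differ in an even number of places.

\begin{lem}\label{LemField}
For each even $j\ge4$, there is a CM field of degree $2j$ for which $\cS^+$ and $\cS^-$ are the two Galois orbits of CM types.
\end{lem}

\begin{proof}
Let $F$ be a totally real cyclic extension of $\QQ$ of degree $j$, with Galois group generated by $\sigma$. Choose a prime $p$ which splits completely in the narrow Hilbert class field of $F$. Let $\pi$ be a totally positive generator of a prime of $F$ above $p$. Put $\delta=-\pi\,\sigma(\pi)$ and $E=F(\sqrt\delta)$.

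For a CM type $\Phi$, the number $\nu(\Phi)=\prod_{\phi\in\Phi}\phi(\sqrt\delta)$ has square $N_{F/\QQ}(\delta)=p^2$. So $\nu(\Phi)=\pm p$ is rational, and it is constant on Galois orbits. It changes sign when one embedding in $\Phi$ is replaced by its complex conjugate. Hence $\cS^+$ and $\cS^-$ are Galois-stable.

The valuations of the $\sigma^i(\delta)$ at the $j$ primes above $p$, taken modulo $2$, span a space of dimension $j-1$. Let $E^c$ be the Galois closure of $E$. By Kummer theory, $\Gal(E^c/F)$ has order at least $2^{j-1}$. This group changes the signs of the square roots of the $\sigma^i(\delta)$, so it acts freely on the CM types. It is therefore transitive on each parity class.
\end{proof}

\subsection{Realization of the exceptions}

We now complete the proofs of Theorems~\ref{mainthm} and~\ref{ThmParts}. Let $g$ be a power of $4$, and write $g=2^{j-2}$ with $j\ge4$ even. Take $E$ as in Lemma~\ref{LemField}, and put $A^\pm=A_{\cS^\pm}$. By Lemma~\ref{LemCM}(i), these are non-isogenous simple abelian varieties of dimension $g$.

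By Lemmas~\ref{LemClassical}(iii) and~\ref{LemCM}(ii), $H^2(A^+)\simeq H^2(A^-)$. Hard Lefschetz gives the same conclusion for $H^{2g-2}$, and cancelling $\QQ(-1)$ gives it for $H^2_{\prim}$. This completes Theorems~\ref{mainthm} and~\ref{ThmParts}(a).

The sets $\cS_0^+$ and $\cS_0^-$ are the two parity classes of a facet. By Lemma~\ref{LemClassical}, they have the same $k$-sums for $k=2$, $g-2$ and $g$. So Lemma~\ref{LemCM}(iii) realizes (b3).

For (b2), take $j=4$ and let $k$ be even. The facet now has dimension $3$. Let $w/2$ be its centre. The map $v\mapsto w-v$ exchanges $\cS_0^+$ and $\cS_0^-$, and each of these sets has total sum $2w$. Apply Lemma~\ref{LemClassical}(ii) to $k/2$ copies of $\cS_0^+$. It follows that $(A^+)^{k/2}$ and $(A^-)^{k/2}$ have isomorphic $H^k_{\tr}$. They are non-isogenous of dimension $2k$.

For (b1), we use the field $E=\QQ(\zeta_{15})$. In \S\ref{SectionExample} we check that $\cS^+$ and $\cS^-$ are Galois-stable for this field, and that there is an orbit of CM types of size $2$. Given any $g\ge4$, add $g-4$ copies of that orbit to $\cS^+$ and to $\cS^-$. We obtain distinct Galois-stable multisets $\cS$ and $\cS'$ for which $\cS_0$ and $\cS'_0$ have size $g$ and the same total sum. Lemma~\ref{LemCM} then realizes (b1). \qed

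\section{Example of the fifteenth cyclotomic field}\label{SectionExample}

Let $E=\QQ(\zeta_{15})$, and identify both $\Hom(E,\CC)$ and $\Gal(E/\QQ)$ with $(\ZZ/15\ZZ)^\times$. A CM type chooses one element from each of the pairs $\{1,14\}$, $\{2,13\}$, $\{4,11\}$ and $\{8,7\}$.

\subsection{The Galois orbits}

The sixteen CM types form four orbits.
\[
\begin{array}{l|c|c|l}
\text{representative}&\text{size of orbit}&\text{parity}&\text{reflex field}\\ \hline
\Phi_1=\{1,2,4,8\}&2&+&\QQ(\sqrt{-15})\\
\Phi_2=\{1,4,7,13\}&2&+&\QQ(\sqrt{-3})\\
\Phi_3=\{2,4,7,14\}&4&+&\QQ(\zeta_5)\\
\Psi=\{1,2,4,7\}&8&-&\QQ(\zeta_{15})
\end{array}
\]
So both parity classes are Galois-stable. The variety $A^-=A_{\cS^-}$ is a simple fourfold with CM by $\QQ(\zeta_{15})$. The variety $A_{\cS^+}$ is isogenous to $C_1\times C_2\times J$. Here $C_1$ and $C_2$ are elliptic curves with CM by $\QQ(\sqrt{-15})$ and $\QQ(\sqrt{-3})$, and $J$ is the Jacobian of $y^2=x^5-1$. We conclude that
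\[
H^2(A^-)\simeq H^2(C_1\times C_2\times J).
\]

\subsection{Matching the summands}

Write $\sigma_a$ for multiplication by $a$. The following identities hold in $X^*(T_E)$:
\begin{align*}
\Psi+\sigma_4\Psi&=\Phi_1+\Phi_2,&\Psi+\sigma_2\Psi&=\Phi_1+\Phi_3,\\
\Psi+\sigma_7\Psi&=\Phi_2+\Phi_3,&\Psi+\sigma_{11}\Psi&=\Phi_3+\sigma_8\Phi_3.
\end{align*}
With their Galois conjugates, they identify $H^2_{\tr}(A^-)$ with
\[
\bigl(H^1(C_1)\otimes H^1(C_2)\bigr)\oplus\bigl(H^1(C_1)\otimes H^1(J)\bigr)\oplus\bigl(H^1(C_2)\otimes H^1(J)\bigr)\oplus H^2_{\tr}(J).
\]
The four summands have ranks $4$, $8$, $8$ and $4$, and both fourfolds have Picard number $4$. By Theorem~\ref{mainthm}, their Hodge structures in degrees $3$, $4$ and $5$ are not isomorphic.

\section{Abelian varieties over number fields}\label{SectionArith}

The Mumford--Tate conjecture is not needed for Theorem~\ref{ThmArith}. We use instead the following result of Pink \cite[Thm.~3.18]{Pi}, stated here for $H^1$. The reductivity is due to Faltings \cite{Fa}.

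\begin{teo}[Pink]\label{ThmPink}
Let $X$ be an abelian variety over a number field $K$, and let $U=H^1_{\text{\'et}}(X_{\overline K},\overline\QQ_\ell)$. Let $G$ be the identity component of the Zariski closure of the Galois image in $\mathrm{GL}(U)$. Then $G$ is reductive, and it is generated by the images of the cocharacters which have weights $0$ and $1$ on $U$, each with multiplicity $\dim X$.
\end{teo}

\begin{proof}[Proof of Theorem~\ref{ThmArith}]
Apply Theorem~\ref{ThmPink} to $X=A\times B$, and write $U=V\oplus W$ accordingly. Let $M$ be the set of cocharacters in that theorem. By \S\ref{SubsectionCochar}, the weights of $V$ and $W$ are multisets $\fa$ and $\fb$ in a cube.

Polarizations give symplectic pairings on $V$ and $W$ with values in the same character $\chi$ of $G$, namely the one on $\overline\QQ_\ell(-1)$. We have $\det U=\chi^{2g}$, so $\langle\chi,\mu\rangle=1$ for every $\mu\in M$. Thus $\fa$ and $\fb$ are symmetric.

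Assume (a). The number $a_k(A,v)$ is the trace of geometric Frobenius on $\bigwedge^kV$, and similarly for $B$. By the Chebotarev density theorem, $\bigwedge^kV$ and $\bigwedge^kW$ have the same character on the Galois group, and hence on $G$. So $(H_k)$ holds. Theorem~\ref{ThmSymmetric}(i) gives $\fa=\fb$, so $V\simeq W$ as representations of $G$. The rational Tate modules of $A$ and $B$ therefore become isomorphic over a finite extension of $K$. By \cite{Fa}, $A$ and $B$ are isogenous over that extension.

Assume (b). After a finite extension of $K$, the Galois group acts trivially on both geometric N\'eron--Severi groups. The Kummer sequence gives
\[
0\to\mathrm{NS}(A_{\overline K})\otimes\QQ_\ell\to H^2_{\text{\'et}}(A_{\overline K},\QQ_\ell(1))\to V_\ell\Br(A_{\overline K})\to0,
\]
and similarly for $B$. The second Betti numbers agree, so the Picard numbers agree. Hence the two representations on $H^2$ have the same character, and (a) holds with $k=2$.

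Finally, let $g$ be a power of $4$. The CM abelian varieties $A^\pm$ of \S\ref{SectionCM} are defined over a number field. Hodge classes on abelian varieties are absolute Hodge, so their $\ell$-adic components are Galois-invariant over a finite extension \cite[\S2]{De}. The isomorphisms between the $H^2$, the $H^{2g-2}$ and the $H^2_{\tr}$ of $A^+$ and $A^-$ are therefore Galois-equivariant over a number field. Over that field, $A^+$ and $A^-$ have the same $a_2$ and $a_{2g-2}$ at almost all places, and isomorphic $V_\ell\Br$. They are not geometrically isogenous.
\end{proof}

\end{document}
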